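# Weierstrass semigroups of effective weight up to 3g

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pflueger proved that a numerical semigroup of genus $g$ and effective weight at most $g-1$ is realized by a locus of the expected codimension in $\mathcal M_{g,1}$. We raise the bound to $(3-\varepsilon)g$ under a shape condition, which holds for almost all semigroups of each effective weight in this range. The constant $3$ is optimal. With no shape condition we raise the bound to $g$, and to $g-1$ in positive characteristic. The unconditional statement is false for $g+1$.

## 1. Introduction

Let $S$ be a numerical semigroup of genus $g\ge1$, with smallest positive element $m$ and largest gap $F$. A sum of two positive elements of $S$ is *composite*, and the other positive elements are *generators*. $S$ is *primitive* if $F<2m$.

Let $\mu_i$ be the number of gaps above the $i$-th generator. The size of the partition $\mu=\mu(S)$ is the *effective weight* $\operatorname{ewt}(S)$. Let $\mathcal M^S\subset\mathcal M_{g,1}$ be the locus of pointed curves with Weierstrass semigroup $S$. Every component of $\mathcal M^S$ has codimension at most $\operatorname{ewt}(S)$ [P, Theorem 1.2]. Call $S$ **proper** if $\mathcal M^S$ is nonempty and has a component of exactly this codimension.

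### Previous results

Eisenbud and Harris [EH87] proved that primitive semigroups of weight at most $g-2$ are proper, and Komeda [K] added weight $g-1$. Pflueger [P, Theorem 1.3] removed primitivity: $S$ is proper if $\operatorname{ewt}(S)\le g-2$, and in characteristic $0$ if $\operatorname{ewt}(S)\le g-1$.

To my knowledge this is still the best general existence theorem. Larger effective weights have been treated in low genus and for special families; see [P, §2], [P16] and [CFSV]. The last of these also improves the dimension bound for nonempty $\mathcal M^S$.

### New results

The ground field is $\mathbb C$ unless stated otherwise. For $\delta>0$, let $\operatorname{ewt}_\delta(S)$ be the number of boxes of $\mu(S)$ in the top left $\lfloor\delta g\rfloor\times\lfloor\delta g\rfloor$ square.

**Theorem 1.** For every $\varepsilon>0$ there is $\delta>0$ such that every numerical semigroup satisfying
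$$\operatorname{ewt}(S)\le(1-\varepsilon)g+\tfrac23\operatorname{ewt}_\delta(S)$$
is proper.

**Corollary 2.** Fix $\varepsilon>0$.

1. There is $\delta>0$ such that every $S$ with $F\le(1+\delta)m$ and $\operatorname{ewt}(S)\le(3-\varepsilon)g$ is proper.
2. Among the semigroups of genus $g$ and effective weight $w$, the proportion that are proper tends to $1$ as $g\to\infty$, uniformly for $0\le w\le(3-\varepsilon)g$.
3. For large $g$, every integer in $[0,(3-\varepsilon)g]$ is the codimension of a component of some $\mathcal M^S$.

The constant $3$ is optimal because $\dim\mathcal M_{g,1}=3g-2$. Part 3 shows that the bound $2g$ on codimensions proposed in [P, Conjecture 1.6] fails, even up to an additive constant.

**Theorem 3.** Every $S$ with $\operatorname{ewt}(S)\le g$ is proper. Over an algebraically closed field of any characteristic, every $S$ with $\operatorname{ewt}(S)\le g-1$ is proper.

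### Sharpness

By [CFSV, Theorem 2.4 and the proof of Proposition 2.8], every component of $\mathcal M^S$ has codimension less than $\operatorname{ewt}(S)$ if some element below $F$ has two factorizations into generators.

This applies to $\langle4,6,11\rangle$, which has $g=7$ and effective weight $8$. So $g$ cannot be replaced by $g+1$ in Theorem 3. It also applies to the element $2m+4$ of
$$\bigl(\{0,m,m+2,m+4\}\cup[m+6,\infty)\bigr)\setminus\{2m+5\},\qquad m\ge6,$$
which has $g=m+3$ and effective weight $g+2$. So Theorem 1 needs some shape condition in every large genus. We do not decide the case $\operatorname{ewt}(S)=g+1$ for large $g$, and we do not compute $\delta$.

### Method

The earlier proofs attach elliptic curves, gaining one box of $\mu$ per unit of genus. We attach plane curves, gaining almost three.

Tiling a diagram by bricks of higher genus is an idea from Pflueger's work on Brill–Noether loci [P22], where the line bundle is free to vary. Here it must be supported on the marked points, and the entire gap sequence must be controlled. We achieve both with the Betti map, whose rank we compute by the method of André, Corvaja and Zannier [ACZ].

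## 2. Semigroups and partitions

For a partition $\mu$ with $\ell$ nonzero parts, put $\sigma(\mu)=\mu_1+\mu_2+\ell$. Call the pair $(g,\mu)$ *primitive* if $2\mu_1+\ell\le g+1$.

**Lemma 4.**

(a) A semigroup $S$ is determined by $g$ and $\mu(S)$.

(b) Suppose $m:=g+1-\mu_1\ge2$ and $\sigma(\mu)\le g+1$. Let $u_1<u_2<\cdots$ be the positive non-multiples of $m$. Then
$$S(g,\mu)=m\mathbb N\cup\{u_{g+i-1-\mu_i}:i\ge2\}$$
is a semigroup of genus $g$ with partition $\mu$. Its composite elements below $F$ are multiples of $m$.

(c) If $(g,\mu)$ is primitive, then $S(g,\mu)=\{0\}\cup\{g+i-\mu_i:i\ge1\}$ and $F=g+\ell<2m$.

*Proof.* (a) List the non-composite positive integers in increasing order. The $i$-th generator is preceded by $g-\mu_i$ gaps, so $(g,\mu)$ determines which places in the list hold gaps. Whether $t$ is composite depends only on $S\cap[0,t)$. Now use induction on $t$.

(b) The set has $g$ gaps, and $\mu_i$ of them lie above $u_{g+i-1-\mu_i}$. Its least non-multiple of $m$ is $n=u_{g+1-\mu_2}>m$. Since $m+n=u_{2g+1-\mu_1-\mu_2}$, the hypothesis gives $F<m+n$. A sum of two positive elements is a multiple of $m$ or is at least $m+n$. The assertions follow.

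(c) The displayed set has $F=g+\ell<2m$. It is therefore a semigroup of genus $g$ with partition $\mu$, and (a) applies. ∎

## 3. Gluing

This section is valid in any characteristic. Local dimensions are computed over versal families of curves.

Let $T=\{0=t_0<\dots<t_r\}$ and $T'=\{0=t'_0<\dots<t'_r\}$. Let $G_g(T)$ parametrize triples $(C,p,V)$, where $C$ is smooth of genus $g$ and $V$ is an $(r+1)$-dimensional space of functions, regular off $p$, with set of pole orders $T$.

Let $G_h(T',T)$ parametrize $(X,p,q,V)$, where $p\ne q$, $(X,q,V)\in G_h(T)$, and $V$ has set of vanishing orders $T'$ at $p$.

These are spaces of linear series with prescribed ramification. Their local dimensions are at least
$$3g-2+\sum_{i\ge1}(t_i-i-g)\qquad\text{and}\qquad 3h-1+\sum_{i\ge1}(t_i-t'_i-h),$$
respectively [P, Lemma 3.6]. A point is *dimensionally proper* if equality holds there.

**Regeneration** ([EH86, Theorem 3.4]; [P, Lemma 3.8 and its proof]). *Let $(C,p,V')\in G_{g'}(T')$ and $(X,p,q,V)\in G_h(T',T)$ be dimensionally proper, with $g',h\ge1$. Then $(C\cup_pX,q)$ has a one-parameter smoothing whose smooth fibres carry dimensionally proper points of $G_{g'+h}(T)$, and the $X$-aspect of their limit is $V$.*

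A *test set* for $S$ is a finite subset of $S$ that contains $0$ and all generators below $F$, and contains no composite element below $F$. For $T\subset S$ put
$$w_S(T)=\sum_{t\in T,\ t>0}\#\{\text{gaps above }t\}.$$
For a test set, $w_S(T)=\operatorname{ewt}(S)$. The next lemma is a variant of [P, Proposition 4.5].

**Lemma 5.**

(a) If $S$ is proper and $T$ is a test set, then $G_g(T)$ has a dimensionally proper point.

(b) If $G_g(T)$ has a dimensionally proper point over $\mathcal M^S$ and $w_S(T)=\operatorname{ewt}(S)$, then $S$ is proper.

If $T$ contains all generators of $S$, then every point of $G_g(T)$ lies over $\mathcal M^S$.

*Proof.* For $T\subset S$, the fibres of $G_g(T)$ over $\mathcal M^S$ are Schubert cells of dimension
$$\sum_i\bigl(\#\{s\in S:s<t_i\}-i\bigr)=\sum_{i\ge1}(t_i-i-g)+w_S(T).$$
In (b), the local dimension of $\mathcal M^S$ is therefore at most $3g-2-\operatorname{ewt}(S)$. The opposite inequality is [P, Theorem 1.2].

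For (a), choose $(C,p)\in\mathcal M^S$ at which the local codimension is $\operatorname{ewt}(S)$. Suppose a nearby curve has semigroup $S_1\supset T$. Then $S_1\supset S\cap[0,F]$. Semicontinuity of $h^0(Fp)$ gives $S_1\cap[0,F]=S\cap[0,F]$, so $S_1=S$. Thus $G_g(T)$ locally lies over $\mathcal M^S$, and the fibre dimension gives (a).

The last assertion holds because nested semigroups of equal genus coincide. ∎

For $k\ge2$, let $\pi_k$ fix $0$ and $k$, and send each non-multiple of $k$ to the preceding non-multiple.

**Elliptic bridge** ([P, Lemma 6.1 and its proof]). *Suppose $T$ contains $0$ and $k$, no other multiple of $k$, and neither $1$ nor $k+1$. Then $G_1(\pi_kT,T)$ has a dimensionally proper point at which $q-p$ has order exactly $k$.*

Let $T$ consist of $0$ and the generators of $S$, and let $k$ be a generator with $k+1\notin S$. Write $S'\to_kS$ if $S'$ has genus $g-1\ge1$ and $\pi_kT$ is a test set for $S'$. By the results above,
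$$S'\to_kS\ \text{ and }\ S'\text{ proper}\quad\Longrightarrow\quad S\text{ proper}.$$

**Lemma 6.** Let $S=S(g,\mu)$ be as in Lemma 4(b), and let $\mu'$ be a partition obtained from $\mu$ by removing one box. Then $S':=S(g-1,\mu')\to_kS$ for some $k$ in each of these cases:

1. $(g,\mu)$ and $(g-1,\mu')$ are primitive;
2. the box is in the first row;
3. the box is in the second row, $\mu_1=\mu_2\ge2$, and $\sigma(\mu)=g+1$.

*Proof.* (1) If the box is in row $i$, take $k=g+i-\mu_i$. Then $S'$ arises from $S$ by lowering every element except $0$ and $k$ by one. A generator $t\equiv1\pmod k$ satisfies $t\ge2k+1$, so $\pi_k(t)\ge2m-1\ge F>F(S')$. All other generators except $k$ are lowered by one. Hence $\pi_kT$ lies in $S'$ and contains every element of $S'$ below $F(S')$.

(2) Take $k=m$. By Lemma 4(b), $\pi_m$ maps the non-multiples of $m$ in $S$ onto those in $S'$, preserves their order, and sends $F$ to $F(S')$. In both semigroups the non-multiples below the largest gap are generators.

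(3) Here $F=2m-1\ge m+3$, and Lemma 4(b) gives
$$S'=\{0,m+1,2m-2\}\cup\{t-1:t\in S,\ 0<t<F,\ t\ne m+1\}\cup[2m,\infty).$$
Take $k=m+1$. The generators of $S$ below $F$ map onto the generators of $S'$ below $F(S')=2m-1$. The other generators of $S$ are at least $2m+3$, so their images exceed $F(S')$. ∎

## 4. Proof of Theorem 3

We use induction on $g$. Every reduction below lowers both $g$ and the effective weight by one. If $\mu=\emptyset$, then $\mathcal M^S$ is open and dense. Over $\mathbb C$, all semigroups of genus at most $6$ are proper [P, §2.3].

If $\ell\le1$ then $|\mu|\ge\sigma(\mu)-1$. If $\ell\ge2$ then
$$|\mu|=\sigma(\mu)-2+\sum_{i=3}^{\ell}(\mu_i-1).\tag{1}$$

### The case $\sigma(\mu)\le g+1$

Here $S=S(g,\mu)$. If $\mu_1>\mu_2$, use Lemma 6(2).

Otherwise $(g,\mu)$ is primitive. If $\sigma(\mu)\le g$ or $\mu_\ell=1$, remove a box from the last row and use Lemma 6(1). If neither holds and $\mu_2>\mu_3$, use Lemma 6(3).

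There remains $\sigma(\mu)=g+1$ with $\mu_1=\mu_2=\mu_3$ and $\mu_\ell\ge2$. By (1), $|\mu|\ge g$, with equality only for $\mu=(2,2,2)$ and $g=6$. This finishes the case.

Since $|\mu|\le g-1$ implies $\sigma(\mu)\le g+1$, the assertion in arbitrary characteristic is now proved.

### The case $\sigma(\mu)\ge g+2$

We work over $\mathbb C$ and assume $g\ge7$. By (1), $\mu=(a,b,1^s)$ with $g=a+b+s$, so $m=b+s+1$.

Let $n$ be the second generator. The non-composite integers after $n$ begin with $b-1$ gaps, then $s$ generators, then $F$. There are exactly $m-2=b-1+s$ non-composite integers strictly between $n$ and $m+n$. So $F$ is the first non-composite integer above $m+n$.

Since $F-m$ is a gap above $n$, we have $b\ge2$ and $m\ge3$. Hence the first non-multiple $x$ of $m$ after $n$ is a gap. If $x+m<2n$, then $x+m$ is not composite, and so $F=x+m$.

**Suppose $n\ge m+3$.** Then $F=x+m<2n$. The set $S'=m\mathbb N\cup\pi_m(S\setminus m\mathbb N)$ has $g-1$ gaps, the largest being $m+n$.

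We claim that $2\pi_m(n)>m+n$. This is clear if $\pi_m(n)=n-1$. Otherwise $n\equiv1\pmod m$, and the claim can fail only for $(m,n)=(3,7)$, where $g\le6$.

So $S'$ is a semigroup. In both $S$ and $S'$, a non-multiple $t$ below the largest gap is composite exactly when $t-m$ lies in the semigroup. Thus $S'\to_mS$ and $\operatorname{ewt}(S')=g-1$.

**Suppose $n\le m+2$ and $m\le4$.** Since $g\ge7$, we have $(m,n)=(4,6)$, $F=11$ and $S=\langle4,6,13,15\rangle$.

On a curve with this semigroup, functions of pole orders $4$ and $6$ satisfy a Weierstrass cubic. The cubic is smooth because $2\notin S$. So the curve is a double cover of an elliptic curve with $12$ ramification points, one of which is marked. Hence $\dim\mathcal M^S\le12=19-7$.

For existence, take a double cover of an elliptic curve defined by a line bundle $\mathcal L$ of degree $6$, branched at a point $o$ with $\mathcal L\not\cong\mathcal O(6o)$. The pole orders up to $12$ at the point above $o$ are $0,4,6,8,10,12$. So $S$ is proper.

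**Suppose $n\le m+2$ and $m\ge5$.** We claim that $F=2m+3$. For $n=m+2$ this is $x+m$. For $n=m+1$, the integer $m+3$ is a gap, since otherwise $S$ would contain $[m+3,2m+2]$ and hence all larger integers. So $2m+3$ is the first non-composite integer above $m+n$.

Therefore $S$ is one of the following, where $m+4\le c\le2m$:
$$\begin{aligned}
A(m,c)&=(\{0,m,m+1\}\cup[c,\infty))\setminus\{2m+3\},\\
B(m,c)&=(\{0,m,m+2\}\cup[c,\infty))\setminus\{2m+3\},\\
D(m)&=\{0,m,m+2,2m,2m+2\}\cup[2m+4,\infty).
\end{aligned}$$
For all $m\ge4$ these are semigroups whose effective weight equals their genus, namely $c-2$, $c-2$ and $2m-1$. Apart from $m$ and $n$, their generators below $F$ form the sets $[c,2m-1]$, $[c,2m-1]\cup\{2m+1\}$ and $\emptyset$, respectively.

For $m\ge5$ we obtain
$$A(m,2m)\to_mD(m),\qquad A(m,2m-1)\to_mB(m,2m),\qquad D(m-1)\to_{m+1}A(m,2m).$$
In the first two steps the generators above $F$ are at least $2m+5$, and their images are at least $2m+4$. In the third they are at least $2m+4$, and their images are at least $2m+2$.

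It remains to treat $S=A(m,c)$ or $B(m,c)$ with $c<2m$. Let $S'$ be $A(m-1,c-1)$ or $B(m-1,c-1)$ accordingly. Put $k=2m+2$ and
$$T=\{0,m,n\}\cup[c,2m-2]\cup R\cup[2m+4,3m+3],$$
where $R=\{2m+2\}$ in case $A$ and $R=\{2m,2m+2\}$ in case $B$. Then $\pi_kT$ is a test set for $S'$. Also $w_S(T)=\operatorname{ewt}(S)$, because $R$ replaces the same number of generators, each lying below exactly one gap.

Attach an elliptic bridge $(E,p,q,V)$ and regenerate. By Lemma 5(b), it suffices to show that the nearby smooth fibres have semigroup $S$.

For $t\in\{m,n\}\cup R$, the space $V$ contains a nonzero $\varphi_t\in H^0(tq-\pi_k(t)p)$. It vanishes to order exactly $\pi_k(t)$ at $p$, because $q-p$ has order $k$. Consider the four functions
$$\varphi_m^2,\ \varphi_m\varphi_n,\ \varphi_n^2,\ \varphi_{2m+2}\quad(\text{case }A),\qquad
\varphi_m^2,\ \varphi_{2m},\ \varphi_m\varphi_n,\ \varphi_{2m+2}\quad(\text{case }B).$$
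They have pole orders at most $2m+2$ and vanishing orders $2m-2,\ 2m-1,\ 2m,\ 2m+2$. No nontrivial combination has pole order at most $2m-2$, since $(2m-2)(q-p)\not\sim0$. So their Laurent coefficients in pole orders $2m-1,\dots,2m+2$ form an invertible matrix.

Each $\varphi_t$ extends to the total space of the smoothing with a pole of order at most $t$ along the marked section and no other pole. Indeed, the part of the generic series with pole order at most $t$ specializes into $V\cap H^0(tq)$, and these two spaces have equal dimension. The products extend as well, and the matrix stays invertible on nearby fibres.

The semigroups of these fibres therefore contain $T\cup[2m-1,2m+2]$. This set contains every generator of $S$, as generators are at most $F+m=3m+3$. So these semigroups equal $S$. ∎

## 5. Plane curves as bridges

Fix $d\ge4$ and put
$$h=\tfrac12(d-1)(d-2),\qquad j=h-d+2,\qquad\text{so that}\quad \frac hj=\frac{d-1}{d-3}.$$
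Let $U$ be the manifold of triples $\xi=(X,p,q)$, where $X\subset\mathbb P^2$ is smooth of degree $d$ and $p,q\in X$. It has dimension $h+3d+1$. Let $H$ be the hyperplane class.

Locally on $U$ write
$$J(X)=\mathbb C^h/\Lambda_\xi(\mathbb Z^{2h}),\qquad \Lambda_\xi(b',b'')=b'+\tau(\xi)b'',$$
where $\tau$ is the period matrix. Let $z(\xi)$ be a holomorphic lift of the class of $q-p$. The *Betti map* is $\beta(\xi)=\Lambda_\xi^{-1}z(\xi)\in\mathbb R^{2h}$.

**Lemma 7.** The map $\beta$ is a submersion on a nonempty open set.

*Proof.* Differentiating $z=\Lambda_\xi(\beta)$ shows that $\beta$ is a submersion at $\xi$ exactly when the complex linear map
$$P_\xi(b):T_\xi U\to\mathbb C^h,\qquad v\mapsto dz(v)-d\tau(v)\,b$$
is surjective for $b=\beta''(\xi)$.

Suppose this never happens. Fix the Fermat curve $X$ and a point $p$, and let $q$ vary in the universal cover $\widetilde X$. Then $\beta''(q)=(\tau-\bar\tau)^{-1}(z(q)-\overline{z(q)})$. Non-surjectivity of
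$$P_q\Bigl((\tau-\bar\tau)^{-1}\bigl(z(q)-\overline{z(q')}\bigr)\Bigr)$$
is defined by equations holomorphic in $q$ and antiholomorphic in $q'$. They hold for $q=q'$, and hence for all $q,q'\in\widetilde X$.

Fix $q$ and let $q'$ run through the preimages of $p$. Then $\overline{z(q')}$ runs through a full lattice, which is Zariski dense in $\mathbb C^h$. So $P_q(b)$ is not surjective for any $b\in\mathbb C^h$. Letting $s\to\infty$ in $s^{-1}P_q(sb)$, we find that $v\mapsto d\tau(v)b$ is never surjective.

By Griffiths' description of the period map [V, Chapter 6], this map is, up to isomorphisms, multiplication $\mathcal R_d\to\mathcal R_{2d-3}$ by the element of $\mathcal R_{d-3}=H^0(K_X)$ corresponding to $b$. Here
$$\mathcal R=\mathbb C[x_0,x_1,x_2]/(x_0^{d-1},x_1^{d-1},x_2^{d-1})$$
is the Jacobian ring. It is also the cohomology ring of $(\mathbb P^{d-2})^3$. By hard Lefschetz, $(x_0+x_1+x_2)^d$ maps $\mathcal R_{d-3}$ onto $\mathcal R_{2d-3}$. Hence $(x_0+x_1+x_2)^{d-3}$ maps $\mathcal R_d$ onto $\mathcal R_{2d-3}$, a contradiction. ∎

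Fix a small open set $U_0$ on which $\beta$ is a submersion and $p,q$ are distinct and are not flexes. For $\xi\in U_0$ let
$$\Theta_\xi=\{b\in(\mathbb R/\mathbb Z)^{2h}:\ H+(h-1-d)q+\Lambda_\xi(b)\text{ is effective}\}.$$
This is a translate of the theta divisor, so it has measure zero. The set of pairs $(\xi,b)$ with $b\in\Theta_\xi$ is closed.

**Lemma 8.** For every $\eta>0$ there are $\xi_0\in U_0$ and $N\ge1$ such that $\beta_0=\beta(\xi_0)$ lies in $\frac1N\mathbb Z^{2h}$ and
$$\Sigma=\{r\in\mathbb Z/N:\ r\beta_0\in\Theta_{\xi_0}\}$$
has at most $\eta N$ elements.

*Proof.* Since $\beta$ is open, we can choose $\xi_*$ such that $1$ and the coordinates of $\beta(\xi_*)$ are linearly independent over $\mathbb Q$. We can also choose $\xi_n\to\xi_*$ with $\beta(\xi_n)$ rational.

Each nontrivial character of the torus is nontrivial on $\beta(\xi_n)$ for large $n$. By Weyl's criterion, the finite cyclic groups generated by the $\beta(\xi_n)$ equidistribute.

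Take a closed neighbourhood $K$ of $\Theta_{\xi_*}$ of measure less than $\eta$. For large $n$, it contains $\Theta_{\xi_n}$ and at most a fraction $\eta$ of the cyclic group. Take $\xi_0$ to be such a $\xi_n$. ∎

Call an integer $c$ a *cut* of $(X,p,q)$ if the line bundle $\mathcal O((c+h-1)q-cp)$ has no sections. Its degree is $h-1$, so it then has no cohomology.

If there is one cut, there are arbitrarily large cuts. Indeed, having no sections is an open condition, and arbitrarily large multiples of $q-p$ lie near $0$ in the compact group $J(X)$.

**Lemma 9.** Given the data of Lemma 8, there are $k_0$ and $\delta_0>0$ such that for every integer $k\ge k_0$ some $\xi_k=(X,p,q)\in U_0$ has the following properties.

(a) $(k+d)q-kp\sim H$, and near $\xi_k$ this relation defines a submanifold of $U$ of codimension $h$.

(b) Every integer $c$ with $|c-k|\le\delta_0k$ and $c-k\bmod N\notin\Sigma$ is a cut.

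*Proof.* The holomorphic map $\Phi(\xi)=z(\xi)-\Lambda_\xi(\beta_0)$ vanishes at $\xi_0$. Its differential there is $P_{\xi_0}(\beta_0'')$, which is surjective.

Let $y(\xi)$ be a holomorphic lift of $H-dq$, and let $b_k\in[0,1)^{2h}$ represent $k\beta_0$. Put
$$\Phi_k(\xi)=\Phi(\xi)+\frac{\Lambda_\xi(b_k)-y(\xi)}k.$$
The relation in (a) says that $k\Phi_k(\xi)$ is a period. On a fixed neighbourhood of $\xi_0$, the difference $\Phi_k-\Phi$ and its derivatives are $O(1/k)$. By the implicit function theorem, for large $k$ the map $\Phi_k$ has a zero $\xi_k=\xi_0+O(1/k)$ at which it is a submersion. Since the periods are discrete, this proves (a).

For $c=k+r$ we have
$$(c+h-1)q-cp\sim H+(h-1-d)q+r(q-p).$$
So $c$ is a cut exactly when $r\beta(\xi_k)\notin\Theta_{\xi_k}$. Now $r\beta(\xi_k)=r\beta_0+O(|r|/k)$. The points $r\beta_0$ with $r\bmod N\notin\Sigma$ form a finite set disjoint from $\Theta_{\xi_0}$. Closedness of the family $\Theta_\xi$ gives (b) for small $\delta_0$ and large $k_0$. ∎

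The next proposition adds $3j$ boxes at a cost of $h$ in the genus.

**Proposition 10.** Let $(\gamma,\nu)$ and $(\gamma+h,\nu^+)$ be primitive. Suppose $\nu$ and $\nu^+$ differ only in rows $i+1,i+2,i+3$, which have length $x$ in $\nu$ and $x+j$ in $\nu^+$. Put $k=\gamma+1+i-x$, and decompose
$$S(\gamma,\nu)\setminus\{0,k,k+1,k+2\}$$
into maximal integer intervals $[c,c')$, the last being infinite.

Suppose some $\xi\in U_0$ satisfies Lemma 9(a) for this $k$, and that all finite endpoints $c,c'$ are cuts of $\xi$. If $S(\gamma,\nu)$ is proper, then so is $S(\gamma+h,\nu^+)$.

*Proof.* Truncate the last interval at a large cut. Let $T'$ be the union of the resulting intervals with $\{0,k,k+1,k+2\}$. Obtain $T$ from $T'$ by shifting the intervals by $h$ and the triple by $h-j=d-2$.

By Lemma 4(c), $T'$ and $T$ are test sets for the two semigroups, and $T$ contains all generators of the second. By Lemma 5 and regeneration, it suffices to find a point of $G_h(T',T)$ of local dimension at most
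$$3h-1-3j=3d-7.$$

*Construction of the point.* For an interval $I=[c,c')$ put $M_I=\mathcal O((c'+h-1)q-cp)$. Both $M_I(-|I|p)$ and $M_I(-|I|q)$ have no cohomology. So $H^0(M_I)$, viewed as a space of functions, has dimension $|I|$, vanishing orders $I$ at $p$, and pole orders $I+h$ at $q$.

Put $M_*=\mathcal O((k+d)q-kp)\cong\mathcal O(H)$. Since $p$ and $q$ are not flexes, $H^0(M_*)$ has vanishing orders $k,k+1,k+2$ and pole orders $k+d-2,\ k+d-1,\ k+d$. Hence
$$V=\mathbb C\oplus H^0(M_*)\oplus\bigoplus_IH^0(M_I)$$
defines a point of $G_h(T',T)$.

*The local dimension.* Let $(X_1,p_1,q_1,V_1)$ be a nearby point. For $a\le b$, a dimension count inside $V_1$ gives
$$\dim\bigl(V_1\cap H^0(t_bq_1-t'_ap_1)\bigr)\ge b-a+1.$$
By semicontinuity, the bundles on $X_1$ corresponding to $M_*$ and the $M_I$ therefore have exactly $3$ and $|I|$ sections, and all of these sections lie in $V_1$. These subspaces vary continuously, so their sum with $\mathbb C$ is still direct and equals $V_1$. Thus $V_1$ is determined by $(X_1,p_1,q_1)$.

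The three sections of $\mathcal O((k+d)q_1-kp_1)$ embed $X_1$ as a plane curve near $X$. This gives a point of the submanifold in Lemma 9(a), which has dimension $3d+1$. The relation defining it is invariant under $\mathrm{PGL}_3$, which acts with finite stabilizers. So the local dimension is at most $3d+1-8=3d-7$. ∎

## 6. Proofs of Theorem 1 and Corollary 2

### Proof of Theorem 1

Assume $\varepsilon<1$ and put $\eta=\varepsilon/52$. Make the following choices in order:

- $d$ with $h/j\le1+\eta$;
- $N,\Sigma,k_0,\delta_0$ as in Lemmas 8 and 9;
- a multiple $L$ of $3N$ with $j\le\eta L$;
- $\delta>0$ with $8L^2\delta\le\varepsilon$, $\ 6\delta\le\delta_0\varepsilon$ and $3k_0\delta\le\varepsilon$.

In particular $14\delta\le\varepsilon$.

Let $S$ satisfy the hypothesis and put $\mu=\mu(S)$. If $\delta g<1$, then $\operatorname{ewt}(S)<g$ and Theorem 3 applies. So assume $\delta g\ge1$.

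Let $\lambda$ be the part of $\mu$ in the $\lfloor\delta g\rfloor$-square. The hypothesis reads
$$|\mu\setminus\lambda|+\tfrac13|\lambda|\le(1-\varepsilon)g.\tag{2}$$
Divide the quadrant into $L\times L$ squares, and let $\kappa$ be the union of those contained in $\lambda$. At most one square on each diagonal is partly filled by $\lambda$. Hence $|\lambda\setminus\kappa|\le2L^2\delta g\le\varepsilon g/4$.

**The schedule.** We first describe how to build $\mu$ from the empty partition, and count the genus used.

Build $\kappa$ one square at a time, always keeping a partition. Divide each square into strips of three rows. Fill the strips from top to bottom, and each strip from left to right. Suppose the current strip occupies rows $i+1,i+2,i+3$, whose current length is $x$.

- If a $3\times j$ rectangle fits in the rest of the strip, and none of $x-i,\ x,\ x+3$ lies in $\Sigma$ modulo $N$, add that rectangle. This costs genus $h$.
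- Otherwise add one column of three boxes, one box at a time. This costs genus $3$.

In each strip the second alternative occurs for at most $3\eta L+j\le4\eta L$ values of $x$. So a strip, which has $3L$ boxes, costs at most
$$Lh/j+12\eta L\le(1+13\eta)L.$$

Finally add the boxes of $\mu\setminus\kappa$ one at a time, at cost $1$ each. By (2), the total cost $G$ satisfies
$$G\le\tfrac13(1+13\eta)|\lambda|+\tfrac14\varepsilon g+|\mu\setminus\lambda|\le(1-\tfrac12\varepsilon)g.$$

The schedule does not depend on the starting genus. We start with the proper semigroup $S(g-G,\emptyset)$. Every intermediate genus $\gamma$ is then at least $\varepsilon g/2\ge7\delta g$. We check that each step preserves properness.

**Building $\kappa$.** Every intermediate partition $\nu$ lies in the $\lfloor\delta g\rfloor$-square, so $(\gamma,\nu)$ is primitive. Single boxes are therefore covered by Lemma 6(1).

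Consider a step adding a rectangle, and put $k=\gamma+1+i-x$. Then $k\ge\varepsilon g/3\ge k_0$.

An interval in Proposition 10 corresponds to a maximal run of rows $a+1,\dots,a'$ of equal length $v$ outside the current strip. Its endpoints are $\gamma+1+a-v$ and, if the run is finite, $\gamma+1+a'-v$. The length $v$ is a multiple of $L$. Each of $a,a'$ is a multiple of $L$, or equals $i$ or $i+3$.

So every finite endpoint $c$ satisfies
$$c-k\equiv x-i,\ \ x,\ \text{ or }\ x+3\pmod N,\qquad |c-k|\le2\delta g\le\delta_0k.$$
By Lemma 9, all these endpoints are cuts of $\xi_k$. Proposition 10 applies.

**From $\kappa$ to $\mu$.** Let $\gamma_1\ge7\delta g$ be the genus reached at $\kappa$. Adding a box raises $\sigma$ by at most one, except that the first boxes of rows 1 and 2 raise it by two. So every partition $\nu\supset\kappa$ satisfies
$$\sigma(\nu)\le3\delta g+2+|\nu\setminus\kappa|.\tag{3}$$

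Let $\mu^-$ be $\mu$ with its first row shortened to $\max(\mu_2,\kappa_1)$. Fill $\mu^-\setminus\kappa$ column by column, each from top to bottom. Throughout this process $\nu_1\le\max(\kappa_1,\nu_2+1)$. By (3),
$$2\nu_1+\ell(\nu)\le4\delta g+3+|\nu\setminus\kappa|\le\gamma_1+|\nu\setminus\kappa|.$$
The right side is the current genus. So all these pairs are primitive, and Lemma 6(1) applies.

Then lengthen the first row to $\mu_1$. The smallest positive element stays constant, and (3) keeps $\sigma$ at most the genus, so Lemma 6(2) applies.

Thus $S(g,\mu)$ is proper. It equals $S$ by Lemma 4(a). ∎

### Proof of Corollary 2

Take $\delta\le1/3$ as in the proof of Theorem 1, applied with $\varepsilon/3$. Then $S$ is proper whenever $\mu(S)$ lies in the $\lfloor\delta g\rfloor$-square and $|\mu(S)|\le(3-\varepsilon)g$.

(1) We may assume $\mu\ne\emptyset$, so $m\le g$. Both $\mu_1$ and $\ell$ are at most $F-m\le\delta g$, so $\mu$ lies in the square.

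(2) and (3). Let $p(w)$ be the number of partitions of $w$. By Lemma 4(a), at most $p(w)$ semigroups have genus $g$ and effective weight $w$. By Lemma 4(c), every partition of $w$ lying in the square comes from such a semigroup, and that semigroup is proper.

If $w\le\delta g$, all partitions of $w$ lie in the square. If $\delta g<w\le3g$, a proportion $1-o(1)$ of them do, uniformly in $w$. Indeed, almost all partitions of $w$ have largest part and number of parts $O(\sqrt w\log w)$ [EL]. Both assertions follow. ∎

## References

[ACZ] Y. André, P. Corvaja, U. Zannier, *The Betti map associated to a section of an abelian scheme*, Invent. Math. 222 (2020); arXiv:1802.03204.

[CFSV] A. Contiero, A. L. Fontes, J. Stevens, J. Q. Vargas, *On nonnegatively graded Weierstrass points*, arXiv:2111.07721.

[EH86] D. Eisenbud, J. Harris, *Limit linear series: basic theory*, Invent. Math. 85 (1986), 337–371.

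[EH87] D. Eisenbud, J. Harris, *Existence, decomposition, and limits of certain Weierstrass points*, Invent. Math. 87 (1987), 495–515.

[EL] P. Erdős, J. Lehner, *The distribution of the number of summands in the partitions of a positive integer*, Duke Math. J. 8 (1941), 335–345.

[K] J. Komeda, *On primitive Schubert indices of genus g and weight g−1*, J. Math. Soc. Japan 43 (1991), 437–445.

[P] N. Pflueger, *On nonprimitive Weierstrass points*, Algebra Number Theory 12 (2018); numbering as in arXiv:1608.05666.

[P16] N. Pflueger, *Weierstrass semigroups on Castelnuovo curves*, arXiv:1608.08178.

[P22] N. Pflueger, *Linear series with ρ < 0 via thrifty lego-building*, arXiv:2201.08869.

[V] C. Voisin, *Hodge Theory and Complex Algebraic Geometry II*, Cambridge University Press, 2003.
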